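# The inequalities satisfied by the capacity of a monotone operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $C_A(E,F)$ be the capacity relative to a monotone operator $Au=-\operatorname{div}(a(x,Du))$ on $W^{1,p}(\mathbb R^n)$, $1<p<\infty$. For $n\ge3$ we find all relations between the capacities of finitely many condensers with a prescribed pattern of overlaps. The attainable values fill a polyhedral cone, described by submodular functions. The inequalities defining this cone hold in every dimension and include a weighted form of countable subadditivity in both variables. Strong subadditivity fails for every $n\ge2$. For $n=2$ there is an additional inequality, which is false for $n\ge3$.

## Introduction

We consider operators
$$Au=-\operatorname{div}\bigl(a(x,Du)\bigr)$$
from $W^{1,p}(\mathbb R^n)$ to its dual, where $1<p<\infty$ and $a$ satisfies conditions (1.1) below. If $E$ is compact and $F\supset E$ is bounded and open, one solves $Au=0$ in $F\setminus E$, with $u=1$ in $E$ and $u=0$ outside $F$, and sets
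$$C_A(E,F)=\int_{F\setminus E}a(x,Du)\cdot Du\,dx .$$
Dal Maso and Skrypnik [6] extended this definition to arbitrary bounded sets. They proved that $C_A$ is increasing and countably subadditive in $E$, and decreasing in $F$.

Our aim is to find all the inequalities satisfied by $C_A$. Given a finite family of condensers $(E_k,F_k)$, $k\in I$, we describe their mutual position by the sets
$$P(x)=\{k:x\in E_k\},\qquad Q(x)=\{k:x\notin F_k\}.\tag{0.1}$$
We prove (Theorem 2.3) that
$$\sum_{k\in I}\alpha_k\,C_A(E_k,F_k)\ge0\tag{0.2}$$
whenever there is a submodular function $f$ on the subsets of $I$ such that
$$f(X\cup P(x))\le f(X)+\sum_{k\in P(x)\setminus X}\alpha_k,\qquad f(X\setminus Q(x))\le f(X)$$
for all $x$ and all $X\subset I$. For $n\ge3$ this list is complete: every vector which obeys these inequalities is exactly the vector of the capacities of a suitable family, for a suitable operator (Theorem 3.3). Thus the universal validity of (0.2) is decided by a finite linear program, which does not involve $p$.

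One consequence (Theorem 4.3) is that
$$C_A(E,F)\le\sum_{j=1}^\infty t_j\,C_A(E_j,F_j)$$
if $t_j>0$ and, for some $s\ge0$, we have $\sum t_j1_{E_j}\ge s+1$ in $E$ and $\sum t_j1_{F_j}\le s$ outside $F$. This contains the three properties recalled above. On the other hand, for $n\ge2$ the capacities of $E_1\cap E_2$, $E_1$, $E_2$, $E_1\cup E_2$ in a fixed $F$ are restricted only by monotonicity and subadditivity (Theorem 4.4). In particular $C_A$ need not be strongly subadditive, even when $A$ is the differential of an even convex functional.

The hypothesis $n\ge3$ cannot be removed from Theorem 3.3. We exhibit a linear inequality which holds for all operators in the plane and fails in every higher dimension (Theorem 5.3). We do not obtain a complete list of the planar inequalities.

For the $p$-Laplacian strong subadditivity is classical, see [3] and [10]. Non-symmetric linear operators were treated in [4]. The theory of [6] was applied to perforated domains in [5] and extended to pseudomonotone operators in [2]. For fixed $F$, the weighted inequality is close to the comparison of capacitary distributions in the proof of Theorem 5.7 of [6], and a discrete relative appears in [7, Proposition 23]. We know of no earlier completeness result, or counterexample to strong subadditivity, for $C_A$.

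The arguments of [6] compare two potentials at a time by truncating their difference. We treat all potentials at once, replacing the truncation by the projection onto the base polytope of $f$, whose structure is known from Edmonds [8] and Fujishige [9]. For the converse, Farkas' Lemma produces a circuit of comparators, which we reproduce by a differential operator. The duality between submodular functions and comparator circuits is due, in complexity theory, to Robere and Zuiddam [13]. Thin channels in space were used to realize prescribed linear diffusion functionals in [1].

## 1. Notation and preliminaries

*The operator.* Let $1/p+1/q=1$. We always assume that $a:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ is a Carathéodory function with
$$\begin{gathered}a(x,0)=0,\qquad (a(x,\xi)-a(x,\eta))\cdot(\xi-\eta)\ge0,\\ a(x,\xi)\cdot\xi\ge c_1|\xi|^p-b_1(x),\qquad |a(x,\xi)|\le c_2|\xi|^{p-1}+b_2(x),\end{gathered}\tag{1.1}$$
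where $c_1,c_2>0$, $b_1\in L^1(\mathbb R^n)$, $b_2\in L^q(\mathbb R^n)$. We write $\langle Au,v\rangle=\int a(x,Du)\cdot Dv\,dx$ and $\theta(t)=(t\vee0)\wedge1$.

Sobolev functions are taken quasi continuous, and "q.e." refers to the $p$-capacity. For any set $B$, the space $W^{1,p}_0(B)$ consists of the functions of $W^{1,p}(\mathbb R^n)$ vanishing q.e. outside $B$. For open $B$ it is the closure of $C_0^\infty(B)$ [10, Theorem 4.5]. Since $Du=Dv$ a.e. in $\{u=v\}$, dominated convergence gives
$$\lim_{\varepsilon\to0}\int_{\{|u-v|\le\varepsilon\}}|a(x,Du)-a(x,Dv)|\,g\,dx=0\qquad\text{for }g\in L^p(\mathbb R^n).\tag{1.2}$$

*Condensers.* A pair $(E,F)$ of bounded sets is a *condenser* if there is $\psi\in W^{1,p}_0(F)$ with $0\le\psi\le1$ and $\psi=1$ q.e. in $E$. A *potential* of $(E,F)$ is a function $u\in\psi+W^{1,p}_0(F\setminus E)$ with $\langle Au,v\rangle=0$ for all $v\in W^{1,p}_0(F\setminus E)$. Potentials exist, and
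$$C_A(E,F)=\langle Au,u\rangle=\langle Au,\psi\rangle$$
does not depend on the choice of $u$ [6, Theorem 2.1, Definition 3.8]. For other pairs $C_A(E,F)=+\infty$. We use the following results of [6], numbered as in the arXiv version.

**(a)** (Lemma 3.13.) Let $v\ge0$. Then $\langle Au,v\rangle\ge0$ if $v\in W_0^{1,p}(F)$, and $\langle Au,v\rangle\le0$ if $v\in W_0^{1,p}(E^c)$.

**(b)** (Theorem 3.14, Proposition 3.17.) There are non-negative measures $\lambda,\nu$, the *inner* and *outer distributions*, such that $\langle Au,v\rangle=\int v\,d\lambda-\int v\,d\nu$ for all bounded $v\in W^{1,p}(\mathbb R^n)$. They have compact support and total mass $C_A(E,F)$, and they vanish on sets of capacity zero. Functions of $W_0^{1,p}(E^c)$ vanish $\lambda$-a.e., and functions of $W^{1,p}_0(F)$ vanish $\nu$-a.e. In particular $u=1$ $\lambda$-a.e.

**(c)** (Theorems 4.3, 4.5, 4.7, Lemma 4.6.) $C_A$ is increasing in $E$, decreasing in $F$, and continuous along increasing sequences $(E_j)$ with bounded union. The measure $\lambda$ decreases when $F$ increases.

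**(d)** (Remark 3.7, Lemmas 4.1, 4.2.) If $a$ is strictly monotone, the potential is unique, takes its values in $[0,1]$, and increases with $E$ and with $F$.

**Lemma 1.1.** *Let $A_\varepsilon$ correspond to $a(x,\xi)+\varepsilon|\xi|^{p-2}\xi$. Then $C_{A_\varepsilon}(E,F)\to C_A(E,F)$ as $\varepsilon\to0^+$ for every condenser.*

*Proof.* The potentials $u_\varepsilon$ are bounded in $W^{1,p}$ by (1.1). Along a subsequence, $u_\varepsilon\rightharpoonup u$ in $W^{1,p}$ and $a(x,Du_\varepsilon)\rightharpoonup\sigma$ in $L^q$. Then $u-\psi\in W^{1,p}_0(F\setminus E)$, and $\int\sigma\cdot Dv\,dx=0$ for all $v$ in this space. Hence
$$\lim\int a(x,Du_\varepsilon)\cdot Du_\varepsilon\,dx=\lim C_{A_\varepsilon}(E,F)=\int\sigma\cdot D\psi\,dx=\int\sigma\cdot Du\,dx .$$
Minty's argument gives $\sigma=a(x,Du)$. So $u$ is a potential and the limit is $C_A(E,F)$. ∎

*Submodular functions.* Let $I$ be a finite set. For $y\in\mathbb R^I$ and $X\subset I$ we put $y(X)=\sum_{k\in X}y_k$. A function $f:2^I\to\mathbb R$ is *submodular* if $f(X\cap Y)+f(X\cup Y)\le f(X)+f(Y)$ for all $X,Y$. If $f(\emptyset)=0$, its *base polytope* is
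$$B_f=\{y\in\mathbb R^I: y(X)\le f(X)\text{ for all }X,\ y(I)=f(I)\}.$$
By Edmonds' theorem [8], for every chain of subsets of $I$ there is $y\in B_f$ with $y(X)=f(X)$ along the chain. Let $\pi$ be the Euclidean projection onto $B_f$. The next lemma is well known, see [9].

**Lemma 1.2.** *Let $v\in\mathbb R^I$, $y=\pi(v)$, $w=v-y$. Let $Z_1,\dots,Z_s$ be the level sets of $k\mapsto w_k$, listed by decreasing values, and let $T_h=Z_1\cup\dots\cup Z_h$, $T_0=\emptyset$. Then $y(T_h)=f(T_h)$ for every $h$, and*
$$y_k=v_k-\frac{v(Z_h)-f(T_h)+f(T_{h-1})}{|Z_h|}\qquad\text{for }k\in Z_h.\tag{1.3}$$

*Proof.* The point $y$ maximizes $z\mapsto w\cdot z$ on $B_f$. If $t_h$ is the value of $w$ on $Z_h$, then
$$w\cdot z=\sum_{h<s}(t_h-t_{h+1})z(T_h)+t_sf(I).$$
By Edmonds' theorem a maximizer satisfies $y(T_h)=f(T_h)$ for all $h$. Averaging $w=v-y$ over $Z_h$ gives (1.3). ∎

## 2. Inequalities generated by submodular functions

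In this section $n$ is arbitrary. We fix two families $\mathcal P,\mathcal Q$ of subsets of $I$, with $\emptyset\in\mathcal P$ and $\emptyset,I\in\mathcal Q$.

**Definition 2.1.** A family of condensers $(E_k,F_k)_{k\in I}$ has *type* $(\mathcal P,\mathcal Q)$ if the sets (0.1) satisfy $P(x)\in\mathcal P$ and $Q(x)\in\mathcal Q$ for all $x$.

For example, the relations $E_3=E_1\cup E_2$ and $F_1=F_2=F_3$ are expressed by $\mathcal P=\{\emptyset,\{1,3\},\{2,3\},I\}$ and $\mathcal Q=\{\emptyset,I\}$.

**Definition 2.2.** A vector $\alpha\in\mathbb R^I$ is *admissible* if there is a submodular function $f$ such that
$$f(X\cup P)\le f(X)+\alpha(P\setminus X),\qquad f(X\setminus Q)\le f(X)\tag{2.1}$$
for all $X\subset I$, $P\in\mathcal P$, $Q\in\mathcal Q$. We set
$$\mathcal K=\{c\in\mathbb R^I:\alpha\cdot c\ge0\text{ for every admissible }\alpha\}.$$

The admissible vectors form a projection of a polyhedral cone. Hence they form a polyhedral cone, and so does $\mathcal K$.

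**Theorem 2.3.** *If $(E_k,F_k)_{k\in I}$ has type $(\mathcal P,\mathcal Q)$ and $\alpha$ is admissible, then (0.2) holds for every operator $A$.*

*Proof.* Let $f$ satisfy (2.1). Subtracting a constant, we may assume $f(\emptyset)=0$. Let $u_k$ be a potential of $(E_k,F_k)$, let $\psi_k$ be as in the definition of a condenser, and let $\sigma_k=a(x,Du_k)$. For $\varepsilon>0$ define
$$V_k=\frac{u_k}{\varepsilon}+\alpha_k\psi_k,\qquad \varphi=\pi(V),\qquad w=V-\varphi .$$
Since $\pi$ is Lipschitz, the components of $\varphi-\pi(0)$ belong to $W^{1,p}(\mathbb R^n)$. They are bounded uniformly in $\varepsilon$.

We first show that
$$\varphi_k\le\alpha_k\ \text{ q.e. in }E_k,\qquad \varphi_k\ge0\ \text{ q.e. in }F_k^c.\tag{2.2}$$
Fix $x$ outside a set of capacity zero, and let $P=P(x)$, $Q=Q(x)$.

For $k\in P$ we have $w_k=1/\varepsilon+\alpha_k-\varphi_k$. If $T=\{k:w_k\ge1/\varepsilon\}$, then $P\setminus T=\{k\in P:\varphi_k>\alpha_k\}$. By Lemma 1.2 and (2.1),
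$$\varphi(P\setminus T)=\varphi(T\cup P)-\varphi(T)\le f(T\cup P)-f(T)\le\alpha(P\setminus T).$$
Thus $P\setminus T$ is empty.

For $k\in Q$ we have $w_k=-\varphi_k$. If now $T=\{k:w_k>0\}$, then $Q\cap T=\{k\in Q:\varphi_k<0\}$, and
$$\varphi(Q\cap T)=\varphi(T)-\varphi(T\setminus Q)\ge f(T)-f(T\setminus Q)\ge0.$$
Thus $Q\cap T$ is empty, and (2.2) is proved.

Let $\chi\in C_0^\infty(\mathbb R^n)$ be non-negative and equal to $1$ near $\overline{F_k}$, and let $z=\chi(\varphi_k-\alpha_k\psi_k)$. By (2.2), $z^+\in W_0^{1,p}(E_k^c)$ and $z^-\in W_0^{1,p}(F_k)$. Hence $\langle Au_k,z\rangle\le0$ by (a). As $\sigma_k=0$ a.e. outside $\overline{F_k}$, this reads
$$\int\sigma_k\cdot D\varphi_k\,dx\le\alpha_kC_A(E_k,F_k).\tag{2.3}$$

Now split $\mathbb R^n$ into finitely many measurable pieces, according to the ordered partition of $I$ into level sets of $w(x)$. On each piece $\varphi$ is the affine function of $V$ given by (1.3). By the locality of the gradient, a.e. on that piece and for each block $Z$ of the partition,
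$$\sum_{k\in Z}\sigma_k\cdot D\varphi_k=\sum_{k\in Z}\sigma_k\cdot\Bigl(DV_k-\frac1{|Z|}\sum_{l\in Z}DV_l\Bigr)=\frac1{2|Z|}\sum_{k,l\in Z}(\sigma_k-\sigma_l)\cdot(DV_k-DV_l).$$
The terms containing $1/\varepsilon$ are non-negative by monotonicity. Moreover, for $k,l\in Z$ we have $V_k-V_l=\varphi_k-\varphi_l$. Hence $|u_k-u_l|\le M\varepsilon$ there, with $M$ independent of $\varepsilon$. Therefore
$$\sum_k\int\sigma_k\cdot D\varphi_k\,dx\ge-\sum_{k,l}\int_{\{|u_k-u_l|\le M\varepsilon\}}|\sigma_k-\sigma_l|\,|\alpha_kD\psi_k-\alpha_lD\psi_l|\,dx .$$
The right-hand side tends to $0$ by (1.2), and (0.2) follows from (2.3). ∎

## 3. Condensers with prescribed capacities

We now prove the converse for $n\ge3$. The potentials will be Lipschitz, so the following lemma allows us to disregard coerciveness and growth.

**Lemma 3.1.** *Let $\Omega$ be a ball and $R>0$. Let $a_0(x,\xi)$ be measurable in $x\in\Omega$, monotone and uniformly Lipschitz in $\xi$, with $a_0(x,0)=0$. Then some $a$ satisfying (1.1) coincides with $a_0$ for $x\in\Omega$, $|\xi|\le R$.*

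*Proof.* Let $\Phi(\xi)=((|\xi|-R)^+)^p$. Let $\omega$ be a smooth function of $\xi$, equal to $1$ for $|\xi|\le2R$ and to $0$ for $|\xi|\ge3R$. Put $a=\omega a_0+M\,D\Phi$ for $x\in\Omega$, and $a=|\xi|^{p-2}\xi$ elsewhere. The function $\Phi$ is convex, and uniformly convex near $\{2R\le|\xi|\le3R\}$. So $a$ is monotone for large $M$. The other conditions hold with $b_1,b_2$ multiples of $1_\Omega$. ∎

The nonlinear element of the construction is the map
$$\Theta(\xi)=(\xi_1\wedge\xi_2)\,e_1-(\xi_1-\xi_2)^+e_2 .$$
It is continuous, and it is linear in each of the half-spaces $\{\xi_1\le\xi_2\}$ and $\{\xi_1\ge\xi_2\}$. The quadratic forms of these two linear maps are $\xi_1^2$ and $\xi_2^2$. Hence $\Theta$ is monotone. Note that
$$\Theta(0)=\Theta(e_2)=0,\qquad\Theta(e_1)=-e_2.\tag{3.1}$$

**Theorem 3.2.** *Let $n\ge3$ and $c\in\mathcal K$. There exist an operator $A$ and a family of condensers of type $(\mathcal P,\mathcal Q)$, with $E_k$ compact and $F_k\supset E_k$ open, such that $C_A(E_k,F_k)=c_k$ for all $k\in I$.*

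*Proof.* **Step 1. The circuit.** By Farkas' Lemma, the linear form $(f,\alpha)\mapsto\alpha\cdot c$ is a finite combination, with positive weights, of forms of three kinds:
$$f(X)+f(Y)-f(X\cap Y)-f(X\cup Y),$$
$$f(X)-f(X\cup P)+\alpha(P\setminus X),\qquad f(X)-f(X\setminus Q),$$
where $P\in\mathcal P$ and $Q\in\mathcal Q$. We call the terms of this combination *gates*, and the three kinds *comparators*, *sources* and *sinks*.

To each gate we attach oriented *lanes*, which carry the weight $w$ of the gate and whose ends are labelled by subsets of $I$. A comparator has two lanes, $X\to X\cap Y$ and $Y\to X\cup Y$. A source or a sink has one lane $X\to X'$, with $X'=X\cup P$ or $X'=X\setminus Q$ respectively.

Comparing the coefficients of $f(X)$, we see that the lanes starting at the label $X$ have the same total weight as those ending at $X$. Comparing the coefficients of $\alpha_k$, we get
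$$c_k=\sum\{w:\text{ sources with }k\in P\setminus X\}.\tag{3.2}$$

**Step 2. The potentials.** We place the gates, far apart, in the plane spanned by $e_1,e_2$. Each is described in its own translated coordinates $x=(x_1,x')$.

A comparator is the square $[-1,2]^2$. Its first lane runs from $(2,-1)$ to $(-1,-1)$, and its second from $(-1,2)$ to $(2,2)$. Near the square we put
$$u_k=1_{X\cap Y}(k)+1_{X\setminus Y}(k)\,\theta(x_1)+1_{Y\setminus X}(k)\,\theta(x_2).$$
A source or a sink is a single lane, from $-e_1$ to $2e_1$. Near it we put
$$u_k=1_X(k)+\bigl(1_{X'}(k)-1_X(k)\bigr)\theta(x_1).$$
In all cases $u_k=1_Z(k)$ near a lane end with label $Z$.

For each label $Z$ choose a point $z_Z$ with positive third coordinate. Let $\Gamma_Z$ be the union of the segments joining $z_Z$ to the lane ends with label $Z$. Since $n\ge3$, for a generic choice of these points the sets $\Gamma_Z$ are pairwise disjoint. Near $\Gamma_Z$ we put $u_k=1_Z(k)$.

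For small $r>0$ these definitions are consistent on the $2r$-neighbourhood of the whole figure. Multiplying by a cut-off function, we obtain Lipschitz functions $u_k$, compactly supported in a ball $\Omega$, which are given by the above formulas on the closed $r$-neighbourhood.

**Step 3. The drift.** Give each segment of $\Gamma_Z$ the weight of the lane that it meets. Orient it towards $z_Z$ if that lane ends there, and away from $z_Z$ if that lane starts there. By Step 1, the weighted lanes and segments define a vector measure with zero divergence. Let $b$ be its convolution with a non-negative mollifier $\varrho$ supported in $\{|x|<r\}$. Then $b$ is smooth, compactly supported and divergence free.

Let $\bar\varrho(x')=\int\varrho(t,x')\,dt$. Along a lane contained in $\{x'=z'\}$ we have, for small $r$,
$$b=\pm w\,\bar\varrho(x'-z')\,e_1\qquad\text{for }0\le x_1\le1,$$
where the sign is the orientation of the lane. At all other points of the support of $b$ the gradients $Du_k$ vanish.

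Let $h$ be the Newtonian potential with $\Delta h=b$, and let $H_{ij}=\partial_jh_i-\partial_ih_j$. The matrix $H$ is smooth, bounded and skew-symmetric. Since $\operatorname{div}h=0$, we have $\sum_i\partial_iH_{ij}=-b_j$. Thus
$$-\operatorname{div}(H\,Du_k)=b\cdot Du_k .$$

**Step 4. The operator.** Near a source or a sink define
$$\kappa(x)=w\,x_11_{(0,1)}(x_1)\,\bar\varrho(x'),\qquad K=\{x_1=1,\ |x'|\le r\}.$$
Let $\mu$ be the measure on $K$ with surface density $w\bar\varrho$. Its mass is $w$. Differentiating $\kappa$, we find near the gate
$$b\cdot Du_k-\operatorname{div}(\kappa\,Du_k)=\bigl(1_{X'}(k)-1_X(k)\bigr)\mu .$$

Near a comparator write $x'=(x_2,x'')$ and define
$$m(x)=w\,1_{(0,1)}(x_1)\int_{-\infty}^{x_2}\bigl(\bar\varrho(t+1,x'')-\bar\varrho(t-2,x'')\bigr)dt .$$
This function is non-negative and is supported in the $r$-neighbourhood of the square. If $k\in X\setminus Y$, then $b\cdot Du_k=-\partial_2m$, while $m\,\Theta(Du_k)=-m\,e_2$ by (3.1). For the other indices $Du_k\in\{0,e_2\}$, so that $b\cdot Du_k=0$ and $\Theta(Du_k)=0$. In every case, near the gate,
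$$b\cdot Du_k-\operatorname{div}\bigl(m\,\Theta(Du_k)\bigr)=0 .$$

Extend $\kappa$ and $m$ by zero, and set
$$a_0(x,\xi)=H(x)\xi+\kappa(x)\xi+m(x)\Theta(\xi).$$
Apply Lemma 3.1 with $R>\max_k\|Du_k\|_\infty$. For the resulting operator,
$$Au_k=\sum_{\text{sources with }k\in P\setminus X}\mu\ -\sum_{\text{sinks with }k\in Q\cap X}\mu.\tag{3.3}$$

Let $E_k$ be the union of the discs $K$ of the sources with $k\in P$. Let $F_k$ be $\Omega$ minus the discs of the sinks with $k\in Q$. This family has type $(\mathcal P,\mathcal Q)$. On each disc $u_k=1_{X'}(k)$, so $u_k=1$ in $E_k$ and $u_k=0$ in $F_k^c$. By (3.3), $u_k$ is a potential of $(E_k,F_k)$, and $\langle Au_k,u_k\rangle=c_k$ by (3.2). ∎

Combining the two directions we obtain our main result.

**Theorem 3.3.** *Let $n\ge3$ and $1<p<\infty$. As $A$ ranges over all operators satisfying (1.1), and $(E_k,F_k)$ over all families of type $(\mathcal P,\mathcal Q)$, the vector $(C_A(E_k,F_k))_{k\in I}$ describes exactly the cone $\mathcal K$. For $\alpha\in\mathbb R^I$ the following conditions are equivalent:*

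1. *$\alpha$ is admissible;*
2. *(0.2) holds for all these operators and families;*
3. *(0.2) holds for these families whenever $a$ is strictly monotone, $b_1=0$, $E_k$ is compact and $F_k$ is open.*

*Proof.* The first assertion follows from Theorems 2.3 and 3.2, and 1 ⇒ 2 ⇒ 3 is clear. Assume 3. The operators $A_\varepsilon$ of Lemma 1.1 are strictly monotone and satisfy (1.1) with $b_1=0$. Hence Theorem 3.2 and Lemma 1.1 give $\alpha\cdot c\ge0$ for all $c\in\mathcal K$. The admissible vectors form a closed convex cone, so $\alpha$ is admissible by the bipolar theorem. ∎

## 4. Subadditivity properties

We begin with inequalities which bound one capacity by several others. They hold in every dimension.

**Theorem 4.1.** *Let $I=\{0,\dots,m\}$, let $r$ be an increasing submodular function with $r(\emptyset)=0$, and put $\rho(X)=r(X\cup\{0\})-r(X)$. Let $(E_j,F_j)_{j\in I}$ be condensers such that*
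$$\rho(\{j\ge1:x\in E_j\})=0\ \text{ for }x\in E_0,\qquad\rho(\{j\ge1:x\in F_j\})\ge1\ \text{ for }x\notin F_0 .$$
*Then $C_A(E_0,F_0)\le\sum_{j=1}^mr(\{j\})\,C_A(E_j,F_j)$.*

*Proof.* We check (2.1) for $P=P(x)$ and $Q=Q(x)$, with
$$f(X)=r(X)-1_X(0),\qquad\alpha_0=-1,\qquad\alpha_j=r(\{j\})\ \text{ for }j\ge1.$$
The function $\rho$ is non-negative and decreasing. If $0\in P\setminus X$, the hypothesis therefore gives $r(X\cup P)=r((X\cup P)\setminus\{0\})$. So in all cases
$$r(X\cup P)\le r(X)+\sum_{j\in P\setminus X,\ j\ge1}r(\{j\}),$$
which is the first inequality in (2.1). The second follows from the monotonicity of $r$, unless $0\in Q\cap X$. In that case $r(X)-r(X\setminus Q)\ge\rho(X\setminus Q)\ge\rho(I\setminus Q)\ge1$. Theorem 2.3 concludes the proof. ∎

**Remark 4.2.** Let $v_0,\dots,v_m$ be vectors over any field. Suppose that $v_0$ lies in the span of $\{v_j:j\ge1,\ x\in E_j\}$ for every $x\in E_0$, and that it lies outside the span of $\{v_j:j\ge1,\ x\in F_j\}$ for every $x\notin F_0$. Taking for $r$ the rank, we get $C_A(E_0,F_0)\le\sum_{j\ge1}C_A(E_j,F_j)$. Conditions of this form are familiar from span programs [11].

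**Theorem 4.3.** *Let $E,F,E_j,F_j$ be bounded sets, let $t_j>0$, and let $s\ge0$. If*
$$\sum_jt_j1_{E_j}\ge s+1\ \text{ in }E,\qquad\sum_jt_j1_{F_j}\le s\ \text{ in }F^c,$$
*where the family is finite or countable, then $C_A(E,F)\le\sum_jt_j\,C_A(E_j,F_j)$.*

*Proof.* We may assume that each $(E_j,F_j)$ is a condenser, with function $\psi_j$. Fix $0<t_0<1$. The sets
$$G_m=\Bigl\{x\in E:\sum_{j=1}^mt_j1_{E_j}(x)\ge s+t_0\Bigr\}$$
increase to $E$. The function $\theta\bigl((\sum_{j=1}^mt_j\psi_j-s)/t_0\bigr)$ shows that $(G_m,F)$ is a condenser. Theorem 4.1, with $r(X)=\min\{t(X),s+t_0\}/t_0$, gives
$$t_0\,C_A(G_m,F)\le\sum_{j=1}^mt_j\,C_A(E_j,F_j).$$
Let $m\to\infty$, using (c), and then let $t_0\to1$. ∎

For two sets in a fixed $F$, monotonicity and subadditivity cannot be improved, even for variational operators.

**Theorem 4.4.** *Let $n\ge2$, and let $0\le\gamma_0\le\gamma_1\wedge\gamma_2$ and $\gamma_1\vee\gamma_2\le\gamma_3\le\gamma_1+\gamma_2$. There are an operator $A$, with $a(x,\cdot)$ the gradient of an even convex function, a bounded open set $F$, and compact sets $E_1,E_2\subset F$ such that*
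$$C_A(E_1\cap E_2,F)=\gamma_0,\quad C_A(E_1,F)=\gamma_1,\quad C_A(E_2,F)=\gamma_2,\quad C_A(E_1\cup E_2,F)=\gamma_3 .$$

*Proof.* We work in the plane. For $n>2$ all the sets where the flux is non-zero, and the sets $K_h$ below, are multiplied by $[0,1]^{n-2}$.

Consider a cross made of a central unit square and four unit squares, the *arms*, attached to its sides. For $h=0,1,2,3$ let $e^h$ be the outward direction of the $h$-th arm, and let $K_h$ be its far side. Choose odd, bounded, continuous, non-decreasing functions $g_h$ which are constant near $\frac14,\frac12,\frac34$, with values
$$g_0:\ 0,0,1;\qquad g_1=g_2:\ 1,1,1;\qquad g_3:\ 1,1,2 .$$
Let $a_0=g_h(\xi\cdot e^h)e^h$ in the $h$-th arm, $a_0=\Lambda\xi/(|\xi|\vee1)$ in the central square, and $a_0=0$ elsewhere. Let $\Omega$ be a ball containing the cross, and let $F=\Omega\setminus K_3$.

To $S=\{0\}$ we assign the level $V=\frac14$. To $S=\{1\},\{0,1\},\{0,2\}$ we assign $V=\frac12$, and to $S=\{0,1,2\}$ we assign $V=\frac34$. Put $q_h=g_h(1-V)$ for $h\in S$, $q_3=-g_3(V)$, and $q_h=0$ otherwise. In each case $\sum q_h=0$. So there is a harmonic polynomial $v$, of degree at most two, with outer normal derivative $q_h$ on the $h$-th side of the central square.

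Let $u=V+v/\Lambda$ in that square. Extend $u$ to each arm, affinely in the direction $e^h$, so that it reaches $1$ on $K_h$ if $h\in S$, reaches $0$ on $K_3$, and is constant in that direction in the remaining arms. Then extend it to a Lipschitz function compactly supported in $\Omega$.

For large $\Lambda$ the flux $a_0(x,Du)$ equals $Dv$ in the central square and $q_he^h$ in the arms. Hence $-\operatorname{div}a_0(x,Du)$ is the sum of uniform measures of mass $q_h$ on the sides $K_h$. Take $a=a_0+D\Phi$ in $\Omega$, with $\Phi$ as in Lemma 3.1 and $R$ large, and $a=|\xi|^{p-2}\xi$ elsewhere. Then $u$ is a potential of $(\bigcup_{h\in S}K_h,F)$, and the capacity is $g_3(V)$. This is $2$ for $S=\{0,1,2\}$ and $1$ in the other four cases.

Taking for $(E_1,E_2)$ the pairs
$$(K_0\cup K_1,K_0\cup K_2),\quad(K_0,K_0),\quad(K_0,K_1),\quad(K_0,\emptyset),\quad(\emptyset,K_0),$$
we realize
$$(1,1,1,2),\quad(1,1,1,1),\quad(0,1,1,1),\quad(0,1,0,1),\quad(0,0,1,1).$$
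Placing copies in disjoint balls, and multiplying each $a_0$ by a constant, we realize all non-negative combinations of these vectors.

Finally, let $t=\min\{\gamma_0,\gamma_3-\gamma_1\vee\gamma_2\}$ and subtract $t(1,1,1,2)+(\gamma_0-t)(1,1,1,1)$ from $\gamma$. The remainder $(0,\beta_1,\beta_2,\beta_3)$ satisfies $\beta_1\vee\beta_2\le\beta_3\le\beta_1+\beta_2$. It is therefore a non-negative combination of the last three vectors. ∎

**Remark 4.5.** The choice $\gamma=(1,1,1,2)$ shows that, for every $\vartheta>0$, the inequality
$$C_A(E_1\cup E_2,F)+\vartheta\,C_A(E_1\cap E_2,F)\le C_A(E_1,F)+C_A(E_2,F)$$
can fail. By Lemma 1.1 it can fail also for strictly monotone variational operators.

## 5. An additional inequality in the plane

The proof of Theorem 3.2 uses the third dimension to keep the sets $\Gamma_Z$ apart. We show that this cannot be avoided.

For finite non-negative measures $\lambda,\nu$ and an open set $R$ we define
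$$\Delta(\lambda,\nu,R)=(\lambda+\nu)(R^c)+\sum_U|\lambda(U)-\nu(U)|,$$
where $U$ runs over the connected components of $R$. This quantity satisfies the triangle inequality in $(\lambda,\nu)$, and it decreases when $R$ increases. Let $J_1,J_2$ be two disjoint sets with seven elements each.

**Lemma 5.1.** *Let $R_{ij}$, $i\in J_1$, $j\in J_2$, be open sets in $\mathbb R^2$ such that $R_{ij}\cap R_{i'j'}=\emptyset$ whenever $i\ne i'$ and $j\ne j'$. Then, for all finite non-negative measures $\lambda_i,\nu_j$,*
$$\sum_i\lambda_i(\mathbb R^2)+\sum_j\nu_j(\mathbb R^2)\le9\sum_{i,j}\Delta(\lambda_i,\nu_j,R_{ij}).$$

*Proof.* We start with a discrete statement. Consider a finite simple planar graph whose vertices have non-negative weights and colours in $J_1\cup J_2$. Assume that each edge joins a colour of $J_1$ to a colour of $J_2$. An $(i,j)$-*chain* is a component of the subgraph induced by the colours $i\in J_1$ and $j\in J_2$. Its *imbalance* is the absolute difference between the total weights of its two colours. We claim that the total weight of the graph is at most the sum of all imbalances.

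We argue by induction on the number of vertices. The graph is planar and bipartite, so some vertex $x$, of weight $w$, has at most three neighbours. For at least four of the seven opposite colours, $x$ is a chain by itself. Replacing $w$ by $0$ thus lowers the sum of the imbalances by at least $4w-3w=w$.

At most one colour is repeated among the neighbours of $x$. Remove $x$ and merge the neighbours of that colour, if any, adding their weights. The new graph is a minor of the old one, hence planar. Vertices which were in one chain remain in one chain, so the sum of the imbalances does not increase. The claim follows.

Now restrict $\lambda_i$ to $\bigcap_jR_{ij}$ and $\nu_j$ to $\bigcap_iR_{ij}$. The mass lost is at most $\sum\Delta$, and $\sum\Delta$ increases by at most seven times this mass. So it suffices to prove the inequality for the restricted measures, with constant $1$.

Divide $\bigcap_jR_{ij}$ into countably many classes, according to the components of the sets $R_{ij}$ which contain a point. Keep finitely many classes, losing an arbitrarily small mass, and concentrate the mass of each class at one of its points. Do the same for $\nu_j$. We may thus assume that the measures consist of finitely many atoms.

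In each component of $R_{ij}$, join the atoms of $\lambda_i+\nu_j$ by a connected finite union of segments. Together these segments and the atoms form a finite plane graph, with the atoms among its vertices. For a vertex $x$, any two pairs $(i,j)$ with $x\in R_{ij}$ share an index. Hence all these pairs have a common index, which we take as the colour of $x$. The atoms of $\lambda_i$ get the colour $i$, and those of $\nu_j$ get the colour $j$. The weight of an atom is its mass, and the other vertices have weight $0$.

An edge drawn in $R_{ij}$ has its ends coloured $i$ or $j$. Contract the edges whose ends have the same colour, adding weights, and discard loops and repeated edges. The atoms of $\lambda_i+\nu_j$ in one component of $R_{ij}$ now lie in one $(i,j)$-chain. So the sum of the imbalances is at most $\sum\Delta$, and the claim applies. ∎

The next lemma is a Kato-type inequality, proved by the truncation method of [6, Lemma 2.5].

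**Lemma 5.2.** *Let $a$ be strictly monotone, and let $u\le w$ be the potentials of two condensers. Then their outer distributions satisfy $\nu_u\le\nu_w$ on $\{w=0\}$.*

*Proof.* For $0\le v\in C_0^\infty(\mathbb R^n)$ let $\eta=v\,(1-\theta((w-u)/\varepsilon))$. By monotonicity and (1.2),
$$\limsup_{\varepsilon\to0}\langle Aw-Au,\eta\rangle\le0.$$
As $\eta\to v1_{\{u=w\}}$ q.e., property (b) gives $\lambda_w-\nu_w\le\lambda_u-\nu_u$ on $\{u=w\}$. The set $\{w=0\}$ is contained in $\{u=w\}$, and both inner distributions vanish on it. ∎

Let $G$ be obtained from the complete bipartite graph on $J_1,J_2$ by replacing each edge with a path of three edges. It is bipartite, with classes $N_1\supset J_1$ and $N_2\supset J_2$. For $i\in N_1$ and $j\in N_2$ we write $i\sim j$ if they are adjacent in $G$, and we put
$$T_i=\{j\in N_2:j\not\sim i\},\qquad S_j=\{i\in N_1:i\not\sim j\}.$$

Let $E_i$, $i\in N_1$, and $F_j$, $j\in N_2$, be sets such that every $(E_i,F_j)$ is a condenser. For non-empty $S\subset N_1$ and $T\subset N_2$ we consider the condenser $(\bigcup_{i\in S}E_i,\bigcap_{j\in T}F_j)$. We denote its capacity by $c(S,T)$, omitting braces for singletons.

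These families are exactly those of the following type. The index set $I$ consists of the pairs $(S,T)$. The family $\mathcal P$ consists of all unions of the sets $P_i=\{(S,T):i\in S\}$, and $\mathcal Q$ of all unions of the sets $Q_j=\{(S,T):j\in T\}$. We define
$$\delta=\sum_{i\in N_1}c(i,T_i)+\sum_{j\in N_2}c(S_j,j)+\sum_{i\sim j}\bigl(c(i,N_2)-c(i,j)\bigr)+\sum_{i\sim j}\bigl(c(N_1,j)-c(i,j)\bigr).$$
All the terms are non-negative by (c).

**Theorem 5.3.** *Let $i_0\in J_1$. There is an absolute constant $C$ such that, if $n=2$,*
$$c(i_0,N_2)\le C\,\delta\tag{5.1}$$
*for every $p$, every $A$, and all sets $E_i,F_j$ as above. If $n\ge3$, there is an example with $\delta=0$ and $c(i_0,N_2)=1$. In particular both assertions of Theorem 3.3 are false for $n=2$.*

*Proof.* **Step 1. The example.** We use the computation of a greedy matching by comparators (cf. [12]). Start with $X_i=P_i$ and $Y_j=I\setminus Q_j$. Go through the edges $i\sim j$ in a fixed order, each time replacing $(X_i,Y_j)$ by $(X_i\cap Y_j,X_i\cup Y_j)$. For a submodular $f$, the sum $\sum f(X_i)+\sum f(Y_j)$ never increases. At the end $X_i\subset P_i$ and $Y_j\supset I\setminus Q_j$, so (2.1) gives
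$$f(P_i)\le f(X_i)+\alpha(P_i\setminus X_i),\qquad f(I\setminus Q_j)\le f(Y_j).$$
Adding, we get $\sum_i\alpha(P_i\setminus X_i)\ge0$. Hence $c=\sum_i1_{P_i\setminus X_i}$ belongs to $\mathcal K$.

The step $i\sim j$ affects an index $(S,T)$ only if it lies in $X_i\setminus Y_j$, and then it moves the index from $X_i$ to $Y_j$. Thus $c(S,T)$ is the size of a maximal matching between $S$ and $T$. If $S$ or $T$ is a singleton, it equals $1$ when some edge joins $S$ to $T$, and $0$ otherwise. So $\delta=0$ and $c(i_0,N_2)=1$. For $n\ge3$ this vector is realized by Theorem 3.2.

**Step 2. The open sets.** Let $n=2$. By Lemma 1.1 we may assume that $a$ is strictly monotone. Denote by $u_{S,T}$, $\lambda_{S,T}$, $\nu_{S,T}$ the potentials and the distributions, and put
$$\lambda_i=\lambda_{i,N_2},\qquad\nu_j=\nu_{N_1,j},\qquad y_i=u_{i,T_i},\qquad z_j=u_{S_j,j}.$$
By (d), $y_i\le z_j$ q.e. whenever $i\not\sim j$.

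By quasi continuity there are open sets $W_h$, with capacities tending to $0$, outside which all $y_i,z_j$ are continuous and satisfy these inequalities. Passing to a subsequence, we find functions $0\le\chi_h\le1$, vanishing q.e. in $W_h$, such that $1-\chi_h\to0$ in $W^{1,p}$ and q.e.

Fix $h$, and extend $y_i,z_j$ from $W_h^c$ to continuous functions $\tilde y_i,\tilde z_j$. Replacing $\tilde z_j$ by its maximum with the $\tilde y_i$, $i\in S_j$, we may assume that $\tilde y_i\le\tilde z_j$ everywhere when $i\not\sim j$. For an edge $e=ij$ let
$$R_e=\{\tilde y_i>\tilde z_j\}.$$
If $e'=i'j'$ is an edge with $i\not\sim j'$ and $i'\not\sim j$, then
$$R_e\cap R_{e'}=\emptyset,\tag{5.2}$$
because at a common point we would have $\tilde z_j<\tilde y_i\le\tilde z_{j'}<\tilde y_{i'}\le\tilde z_j$.

**Step 3. The estimate along an edge.** We prove that, for $e=ij$,
$$\Delta(\lambda_i,\nu_j,R_e)\le5\delta+o(1)\qquad\text{as }h\to\infty.\tag{5.3}$$
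Let $u=u_{i,T_i\cup\{j\}}$, with distributions $\lambda,\nu$, and let $w=u_{N_1,j}$. By (c) and (d),
$$u\le y_i,\qquad u\le w,\qquad z_j\le w,\qquad\lambda\le\lambda_i .$$
Let $\nu'$ be the restriction of $\nu$ to $\{y_i>0\}$. By (b), $y_i\wedge w=0$ $\nu$-a.e. Hence $u=z_j=w=0<y_i$ holds $\nu'$-a.e.

Lemma 5.2, applied to $u\le w$ and to $u\le y_i$, gives $\nu'\le\nu_j$ and $\nu(\{y_i=0\})\le c(i,T_i)$. Since $\nu(\mathbb R^2)\ge c(i,j)$, we obtain
$$(\nu_j-\nu')(\mathbb R^2)\le c(N_1,j)-c(i,j)+c(i,T_i)\le\delta.\tag{5.4}$$

For $m\in\mathbb N$ and $\varepsilon>0$ put
$$\zeta=\theta\bigl(m(y_i-z_j)\bigr),\qquad\eta=\chi_h\,\theta\Bigl(\frac{u-z_j}{\varepsilon}+\zeta\Bigr),\qquad\tau=a(x,Du)-a(x,Dz_j).$$
As $u\le y_i$, the function $\eta$ vanishes q.e. outside $R_e$. It is therefore a limit of functions of $C_0^\infty(R_e)$. Consequently $1_U\eta$ is a quasi continuous Sobolev function, with gradient $1_UD\eta$, for every component $U$ of $R_e$. By monotonicity,
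$$\langle Au-Az_j,1_U\eta\rangle\ge-\int_U|\tau||D\chi_h|\,dx-\int_{\{|u-z_j|\le\varepsilon\}}|\tau||D\zeta|\,dx .$$
By (b), the left-hand side is at most
$$\lambda_i(U)+\nu_{S_j,j}(U)-\int_U\chi_h\zeta\,d\nu' .$$
Let $\varepsilon\to0$, using (1.2), and then let $m\to\infty$. We get
$$\int_U\chi_h\,d\nu'\le\lambda_i(U)+\nu_{S_j,j}(U)+\int_U|\tau||D\chi_h|\,dx .$$
Moreover $\chi_h=0$ $\nu'$-a.e. outside $R_e$. Summing over $U$ and using (5.4), we find
$$\nu_j(R_e^c)+\sum_U\bigl(\nu_j(U)-\lambda_i(U)\bigr)^+\le2\delta+\int(1-\chi_h)\,d\nu'+\int|\tau||D\chi_h|\,dx=2\delta+o(1).$$
The quantity $\Delta(\lambda_i,\nu_j,R_e)$ equals twice the left-hand side plus $c(i,N_2)-c(N_1,j)$. The latter difference is at most $c(i,N_2)-c(i,j)\le\delta$. This proves (5.3).

**Step 4. Conclusion.** For $i\in J_1$ and $j\in J_2$, let $R_{ij}$ be the union of the sets $R_e$ over the three edges of the path from $i$ to $j$. By (5.3) and the triangle inequality,
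$$\Delta(\lambda_i,\nu_j,R_{ij})\le15\delta+o(1).$$
If $i\ne i'$ and $j\ne j'$, no edge of $G$ joins the two corresponding paths. So $R_{ij}\cap R_{i'j'}=\emptyset$ by (5.2). We apply Lemma 5.1 and let $h\to\infty$. This gives (5.1) with $C=9\cdot49\cdot15$. ∎
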